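\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
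\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Congruences between values and derivatives of twisted Hasse-Weil $L$-functions over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bley and Macias Castillo translated the $p$-part of the equivariant Tamagawa number conjecture for an abelian variety over a cyclic $p$-extension into congruences between leading terms of twisted $L$-functions. Let $A/\QQ$ be an elliptic curve without complex multiplication and $K$ an imaginary quadratic field of discriminant less than $-4$ satisfying the Heegner hypothesis. For a set of density one among the primes $p$ that split in $K$, we prove the conjecture for every abelian $p$-extension $F/K$ which satisfies their local hypotheses and whose twisted $L$-functions vanish to the least order allowed by root numbers. The field $F$ need not be cyclic over $K$ or dihedral over $\QQ$, and nothing is assumed about Tate-Shafarevich groups, $\mu$-invariants or $p$-adic heights.
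\end{abstract}

\section{Introduction}\label{intro}

Let $A$ be an abelian variety over a number field $k$, let $F/k$ be a finite Galois extension with group $G$ and let $p$ be an odd prime. We write C$_p(A,\ZZ[G])$ for the $p$-part of the equivariant Tamagawa number conjecture of Burns and Flach \cite{bf} for the pair $(h^1(A_F)(1),\ZZ[G])$. If $p$ divides $|G|$, this conjecture predicts congruences between the leading terms at $s=1$ of twists of the $L$-function of $A$ by characters which are not Galois conjugate.

Bley and Macias Castillo \cite{bm} made the congruences explicit for cyclic $p$-groups $G$. They impose local hypotheses and assume that the $p$-primary Tate-Shafarevich groups over all intermediate fields vanish. Then $A(F)\otimes\Zp$ is a sum of modules $\Zp[G/H]$, and \cite[Th.~2.9]{bm} states that C$_p(A,\ZZ[G])$ is equivalent to
\begin{equation}\label{bmcrit}
\sum_{\psi\in\widehat G}\frac{\cL^*_\psi}{\lambda_\psi\cdot\varepsilon_\psi(\Phi)\cdot\delta_\psi}\,e_\psi\in\Zp[G]^\times .
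\end{equation}
Here $\cL^*_\psi$ is a normalised leading term, $\lambda_\psi$ a N\'eron-Tate regulator, $\delta_\psi$ a cyclotomic number and $\varepsilon_\psi(\Phi)$ a minor of a matrix representing an extension class. In \cite{bm3} they computed $\Phi$ from the Mazur-Tate pairing and checked (\ref{bmcrit}) numerically in examples. These theorems are equivalences, and they leave open whether (\ref{bmcrit}) is true.

The closest proofs of C$_p(A,\ZZ[G])$ known to us are of two kinds. For abelian extensions of $\QQ$ one uses Kato's Euler system. Bullach and Burns \cite{bb} treat elliptic curves with $L(A/F,1)\neq0$. A simple zero at the trivial character is governed by Perrin-Riou's conjecture \cite{bdv,bps,bstw}, which Burns, Kurihara and Sano \cite{bks} have related to the congruences of Mazur and Tate \cite{mt}. For ring class fields one uses Heegner points, as in the work of Burns, Macias Castillo and Wuthrich \cite{bmw}, of Burns and Macias Castillo \cite{rbsd} and, recently, of Castella and Sano \cite{cs}. Under the Heegner hypothesis every twist then vanishes. Neither method reaches the module $\Zp[G/H]$ with $1\neq H\neq G$, for which (\ref{bmcrit}) compares derivatives at some non-trivial characters with values at others.

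In this article $k=K$ is an imaginary quadratic field satisfying the Heegner hypothesis for an elliptic curve $A/\QQ$, and $F/K$ is an abelian $p$-extension. Under the hypotheses (H1)--(H4) below we obtain
\begin{itemize}
\item a proof of C$_p(A,\ZZ[G])$ whenever the ring class twists have simple zeros and the other twists do not vanish, for arbitrary abelian $p$-groups $G$ and arbitrary Tate-Shafarevich groups (Theorem \ref{main});
\item infinite families in which (\ref{bmcrit}) holds, realising each of the modules $\Zp[G/H]$, and also families with derivatives of arbitrarily large order (Corollary \ref{families});
\item the equivariant two-variable main conjecture over $K$, with no hypothesis on $\mu$-invariants (Theorem \ref{mc}).
\end{itemize}
We prove no formula at a character with a zero of higher order than its root number forces. There even the algebraicity of $\cL^*_\psi/\lambda_\psi$ is unknown.

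The plan is to descend from a main conjecture, in the manner of Burns and Venjakob \cite{bv}. There are two obstacles. First, the Galois representation induced from a character of $p$-power order is residually reducible, so the usual bounds from the Beilinson-Flach Euler system \cite{klz} do not apply. (For trivial tame character this difficulty is studied in \cite{bstw}.) Second, descent at a ring class character needs a $p$-adic height to be non-zero, which is an open problem. We remove both obstacles by deforming along tamely ramified characters of growing order and passing to a limit. Such limits go back to Taylor and Wiles \cite{tw}, and Kriz and Nordentoft \cite{kn} have studied $p$-adic $L$-functions in tame directions. Our use of the Chebotarev theorem is modelled on Kolyvagin's, and the description of heights by Bockstein maps is due to Nekov\'a\v r \cite{nek}.

Section \ref{statements} contains the statements. Section \ref{known} collects the results that we quote, Section \ref{proofs} gives the proofs, and Section \ref{examples} constructs examples.

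\subsection{Notations and setting}

From now on $A/\QQ$ is an elliptic curve of conductor $N$, with Frobenius traces $a_q$ and $p$-adic Tate module $T$. We fix an imaginary quadratic field $K$ of discriminant $D$ and an arbitrary isomorphism $\CC\cong\CC_p$. We write $c$ for a complex conjugation and $K_{\rm cyc}$ for the cyclotomic $\Zp$-extension of $K$. For a character $\xi$ of $G_K$ we put $\check\xi=\xi^{-1}$ and $\xi^c(g)=\xi(cgc)$. A character of $p$-power order is a ring class character precisely when $\xi^c=\check\xi$.

The functions $L(A,\xi,s)$ are $L$-functions over $K$. We use the conventions of \cite[\S2]{bm} for them, for the period $\Omega(A/K)$, for the Galois-Gauss sums $\tau(\QQ,\ind_K^\QQ\xi)$ and for the idempotents $e_\psi$. The sets of places of $K$ which divide $p$, which divide $N$ and which ramify in $F$ are denoted by $S_p$, $S_b$ and $S_r$. The letter $\cO$ stands for the valuation ring of a finite extension of $\Qp$, and $\adj$ for the adjugate of a matrix.

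\section{Statement of the main results}\label{statements}

We work under the following hypotheses.
\begin{itemize}
\item[(H1)] $D<-4$, and every prime dividing $Np$ splits in $K$.
\item[(H2)] $p\geq5$, $p\nmid N$, $a_p\not\equiv0,\pm1\pmod p$, and $G_\QQ\to{\rm Aut}(A[p])$ is surjective.
\item[(H3)] $A(\QQ_q)[p]=0$ for every prime $q\mid N$.
\item[(H4)] $F/K$ is a finite abelian $p$-extension, with group $G$, which is unramified at $S_p\cup S_b$, and $A(K_v)[p]=0$ for every $v\in S_r$.
\end{itemize}
If $A$ has no complex multiplication, then by theorems of Serre (H2) and (H3) hold for a set of primes of density one. The ramification conditions in (H4) are the hypotheses (d), (e), (f) of \cite{bm}. The hypotheses (a), (b), (c) of that paper follow from (H2) and (H3).

The Selmer complex $R\Gamma_f(K,T_{p,F}(A))$ of \cite{bm} is represented by a square matrix $\Theta$ over $\Zp[G]$, acting between free modules in degrees $1$ and $2$ (see \S\ref{selmer}). For $\psi\in\widehat G$ let $r_\psi$ be the corank of $\psi(\Theta)$. This is the multiplicity of $\psi$ in $\CC_p\otimes\Sel_p(A_F)^\vee$. Suppose that it is also the multiplicity of $\psi$ in $\CC\otimes A(F)$. Then the N\'eron-Tate pairing gives an isomorphism from the kernel of $\psi(\Theta)$ to its cokernel. We choose a matrix $H_\psi$ inducing it and put
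\[
\Reg_\psi:=\text{the coefficient of }X^{r_\psi}\text{ in }\det(\psi(\Theta)+XH_\psi).
\]
Thus $\Reg_\psi=\det\psi(\Theta)$ if $r_\psi=0$, and $\Reg_\psi=\tr(\adj\psi(\Theta)\cdot H_\psi)$ if $r_\psi=1$.

Let $\alpha\in\Zp^\times$ be the unit root of $X^2-a_pX+p$, and let $\xi$ be a character of finite order which is unramified at $S_b$. Write $n_v$ for its conductor exponent at $v$, and $P_v(\check\xi)^{-1}$ for the Euler factor at $v$ of $L(A,\check\xi,1)$. We set
\[
\cE_v(\xi):=\begin{cases}
-\xi(\Fr_v)^{-1}P_v(\check\xi),& v\nmid p,\ n_v=0,\\
1,& v\nmid p,\ n_v>0,\\
(1-\alpha^{-1}\xi(\Fr_v))(1-\alpha^{-1}\xi(\Fr_v)^{-1}),& v\mid p,\ n_v=0,\\
\alpha^{-n_v},& v\mid p,\ n_v>0,
\end{cases}
\]
and, for a finite set $S$ of finite places,
\[
\cL_S(\xi,s):=\frac{\tau(\QQ,\ind_K^\QQ\xi)}{i\,\Omega(A/K)}\prod_{v\in S}\cE_v(\xi)\cdot L(A,\check\xi,s).
\]
The number $\cL^*_\psi$ of \cite{bm} is the leading term of $\cL_{S_r}(\psi,s)$ at $s=1$. If $\Sha_p(A_F)$ is finite, then the reformulation of \cite{bmw}, recalled in \cite[\S3.2 and \S4.2]{bm}, says that C$_p(A,\ZZ[G])$ is the containment
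\begin{equation}\label{etnc}
\sum_{\psi\in\widehat G}\frac{\cL^*_\psi}{\Reg_\psi}\,e_\psi\in\Zp[G]^\times .
\end{equation}
Those papers assume the whole of $\Sha(A_F)$ to be finite, but only its $p$-primary part enters (\ref{bmcrit}) and (\ref{etnc}).

\begin{remark}\label{sign}
The identification of the cokernel of $\Theta$ with $\Sel_p(A_F)^\vee$ comes from global duality, which is canonical up to one universal sign. Changing this sign multiplies $\Reg_\psi$ by $(-1)^{r_\psi}$. We choose it so that the cyclotomic Bockstein pairing is the $p$-adic height pairing of the $p$-adic Birch and Swinnerton-Dyer formula \cite{mtt}. With the opposite sign, the results below would give counterexamples to (\ref{etnc}).
\end{remark}

By (H1), the twist by any ring class character of conductor prime to $N$ has root number $-1$.

\begin{defn}
Put $\rho_\psi=1$ if $\psi\in\widehat G$ is a ring class character, and $\rho_\psi=0$ otherwise. We call $\psi$ \emph{minimal} if ${\rm ord}_{s=1}L(A,\check\psi,s)=\rho_\psi$.
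\end{defn}

\begin{thm}\label{main}
Assume (H1)--(H4).
\begin{itemize}
\item[(i)] A character $\psi\in\widehat G$ is minimal if and only if $r_\psi=\rho_\psi$. In that case $\psi$ has multiplicity $\rho_\psi$ in $\CC\otimes A(F)$.
\item[(ii)] There is a unit $u\in\Zp[G]^\times$ such that $\cL^*_\psi=\psi(u)\Reg_\psi$ for every minimal $\psi$.
\item[(iii)] If every character of $G$ is minimal, then $\Sha_p(A_F)$ is finite and {\rm C}$_p(A,\ZZ[G])$ is valid. So is {\rm C}$_p(A,\ZZ[\Gal(F/k)])$ for each intermediate field $k$.
\end{itemize}
\end{thm}

In particular (\ref{bmcrit}) holds whenever (iii) and \cite[Th.~2.9]{bm} both apply. The next result shows that this happens for every type of summand of the Mordell-Weil group.

\begin{cor}\label{families}
Assume (H1)--(H3) and that $\Sel^{(p)}(A_K)$ has order $p$. Let $n\ge1$, $0\leq t\leq n$ and $a\geq0$. There are a cyclic extension $k/K$ of degree $p^a$ and infinitely many cyclic extensions $F/k$ of degree $p^n$ with the following properties, where $H_t$ is the subgroup of index $p^t$ of $G':=\Gal(F/k)$.
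\begin{itemize}
\item[(i)] $A(F)\otimes\Zp\cong\Zp[G'/H_t]^{p^a}$, and $\Sha_p(A_L)=0$ for $k\subseteq L\subseteq F$.
\item[(ii)] For $\psi\in\widehat{G'}$, the order of $L(A/k,\psi,s)$ at $s=1$ is $p^a$ if $\psi$ is trivial on $H_t$, and $0$ otherwise.
\item[(iii)] The containment (\ref{bmcrit}) holds for $A$ and $F/k$.
\end{itemize}
\end{cor}

The unit $u$ comes from a main conjecture. Call a finite set $S$ of finite places of $K$ \emph{admissible} if it is stable under $c$, it contains $S_p\cup S_b$, one has $A(K_v)[p]=0$ for $v\in S\setminus S_p$, and the $S$-class group of $K$ has order prime to $p$. Since $K(A[p])/K$ has no non-trivial abelian $p$-subextension, the Chebotarev theorem shows that $S_r$ lies in an admissible set.

For admissible $S$ let $\cG_S$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S\setminus S_b$, and put $\Lambda_S:=\Zp[[\cG_S]]$. The Selmer complex over $\Lambda_S$ is again represented by a square matrix $\Theta_S$.

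\begin{thm}\label{mc}
Assume (H1)--(H3). For every admissible $S$ there is a unit $u_S\in\Lambda_S^\times$ such that
\[
\cL_S(\xi,1)=\xi(u_S)\det\xi(\Theta_S)
\]
for every character $\xi$ of $\cG_S$ of finite order.
\end{thm}

\section{Selmer complexes and $p$-adic $L$-functions}\label{known}

We assume (H1)--(H3) from now on, and $S$ is always admissible. Let $G_S$ be the Galois group of the maximal extension $K_S/K$ unramified outside $S$, and write $p\cO_K=\frp\bar\frp$. We decompose
\[
\cG_S=\Delta\times\Gamma^-\times\Gamma^+,\qquad\Lambda_S=\Zp[\Delta][[X_0,Y_0]].
\]
Here $\Delta$ is finite, $c$ acts as $\pm1$ on $\Gamma^\pm\cong\Zp$, and $1+X_0$, $1+Y_0$ generate $\Gamma^-$, $\Gamma^+$. The fixed field of $\Delta\Gamma^-$ is $K_{\rm cyc}$. A character $\phi$ of $\Delta$ gives a quotient $\Lambda_\phi:=\Zp[\phi][[X_0,Y_0]]$.

\subsection{Selmer complexes}\label{selmer}

Our reference is \cite[Ch.~6]{nek}. Let $\xi\colon\Lambda_S\to B$ be a continuous homomorphism to a complete local Noetherian ring with finite residue field. Let $T_\xi$ be $T\otimes B$, with $g$ acting as $g\otimes\xi(g)^{-1}$. At $p$ we have the ordinary filtration $0\to T^+\to T\to T^-\to0$, and we put
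\[
C_\xi:={\rm Cone}\Bigl(R\Gamma(G_S,T_\xi)\to\bigoplus_{v\mid p}R\Gamma(K_v,T^-_\xi)\Bigr)[-1].
\]
These complexes are perfect and commute with base change. Reduction to the residue field and local duality show that $R\Gamma(K_v,T_\xi)$ is acyclic for $v\in S\setminus S_p$, and that $R\Gamma(K_v,T^\pm_\xi)$ is a free module of rank one in degree one for $v\mid p$. Hence $C_\xi$ is unchanged when $S$ is enlarged, and $H^1(C_\xi)$ is the group of classes in $H^1(G_S,T_\xi)$ with trivial image in $H^1(K_v,T_\xi^-)$ for $v\mid p$. For $B=\Zp[G]$ we recover $R\Gamma_f(K,T_{p,F}(A))$.

For $B=\FF_p$ the cohomology consists of $\Sel^{(p)}(A_K)$ in degree one and its dual in degree two. Let $s$ be the dimension of this group. Then the complex over $\Lambda_S$ is represented by an $s\times s$ matrix $\Theta_S$ with entries in the maximal ideal. Such a representative is unique up to a change of bases, and changes of bases lift along $\Lambda_{S'}\to\Lambda_S$. Working along a cofinal chain of admissible sets, we can therefore arrange that $\Theta_{S'}$ maps to $\Theta_S$ whenever $S\subseteq S'$. We put $f_S:=\det\Theta_S$, and we drop the index $S$ when no confusion can arise.

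We regard $x\in H^1(C_\xi)$ as a column vector with $\xi(\Theta)x=0$. The Weil pairing $\langle\,,\rangle$ and global duality give a pairing $H^2(C_\xi)\times H^1(C_{\check\xi})\to B$. It commutes with base change, and it becomes perfect over the field of fractions when $B$ is a domain. So each $y\in H^1(C_{\check\xi})$ defines a row vector $y^*$ with $y^*\xi(\Theta)=0$.

Let $\ell\colon\cG_S\to\Zp$ be the logarithm of the cyclotomic character. For $a\in\Lambda_S$ we define $\partial a(\xi)\in B$ by requiring that the character $\xi\cdot(1+\epsilon\ell)$, with $\epsilon^2=0$, sends $a$ to $\xi(a)+\epsilon\,\partial a(\xi)$.

\subsection{Relevant results from the literature}

We state four known results in our normalisation, and indicate how they are read off from the sources.

\begin{thm}[Hida, Perrin-Riou]\label{Lp}
There is an element $L_S\in\Lambda_S$ with $\xi(L_S)=\cL_S(\xi,1)$ for every character $\xi$ of finite order.
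\end{thm}

See \cite{hida,pr88}, and also \cite[\S7.7]{klz} and \cite[Th.~A]{dis}. One multiplies the $\Lambda_S$-valued theta series by an Eisenstein series, takes the trace to tame level $N$ and the ordinary projection, and applies the linear form attached to the newform of $A$. Only the last step introduces a denominator, and it does not depend on $S$. Under (H2) this denominator has the valuation of the modular degree \cite{ars}, so it disappears when the Petersson norm is replaced by $\Omega(A/K)$. The resulting interpolation formula differs from ours by a constant unit, a group element, the Euler factors at $S_b$ and the modified local Gauss sums away from $p$. All of these are units of $\Lambda_S$ after an unramified extension of scalars. By Shimura's reciprocity law \cite{shimura}, the product has coefficients in $\Zp$.

If $S\subseteq S'$ and $v\in S'\setminus S$, then $\xi\mapsto\cE_v(\xi)$ is given by a unit $\cE_v$ of $\Lambda_S$, and
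\begin{equation}\label{norm}
L_{S'}\longmapsto L_S\prod_{v\in S'\setminus S}\cE_v .
\end{equation}
By the root number and continuity, $\xi(L_S)=0$ for every $\xi\colon\Lambda_S\to\cO$ with $\xi^c=\check\xi$.

\begin{thm}\label{cyc}
\begin{itemize}
\item[(i)] The images of $f_S$ and $L_S$ in $\Zp[[\Gal(K_{\rm cyc}/K)]]$ generate the same non-zero ideal.
\item[(ii)] One has $\xi(f_S)=0$ for every ring class character $\xi$ of $\cG_S$.
\end{itemize}
\end{thm}

Claim (i) is the product of the cyclotomic main conjectures for $A$ and its quadratic twist by $K$. Under (H2) these are due to Kato \cite{kato}, Skinner and Urban \cite{su}, and Burungale, Castella and Skinner \cite{bcs}. For (ii), the corank of $\Sel_p(A_K)$ is odd by \cite{nekpar}. Mazur and Rubin \cite[\S7]{mr} deduce that the Selmer group over any dihedral $p$-extension unramified at $S_b$ contains the regular representation.

\begin{thm}[Kings, Loeffler, Zerbes]\label{BF}
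Let $\phi$ be a character of $\Delta$, and let $T_\phi$ be the module attached to $\Lambda_S\to\Lambda_\phi$. There are a class $z\in H^1(G_S,T_\phi)$ and a non-zero element $d\in\Zp[\phi][[X_0]]$ with the following properties.
\begin{itemize}
\item[(i)] The image of $z$ in $H^1(K_\frp,T^-_\phi)$ is zero. Its image in $H^1(K_{\bar\frp},T^-_\phi)\cong\Lambda_\phi$ divides $d\cdot L_S$.
\item[(ii)] For all but finitely many primes $q\equiv1\pmod p$ which split in $K$ and satisfy $p\nmid|A(\FF_q)|$, the class $z$ is the corestriction of a class over $K(\mu_q)$ which is unramified outside $S$ and $q$ and has zero image in the cohomology of $T^-_\phi$ at the places above $\frp$.
\end{itemize}
\end{thm}

One applies \cite[Th.~A and B]{klz} to two Hida families. The first passes through $A$ and is then specialised to weight two. The second is the family with complex multiplication attached to the inverse of the character $\cG_S\to\cG_S/I_\frp\cong\Delta\Gamma^-\to\Zp[\phi][[X_0]]^\times$, where $I_\frp$ is the inertia group. Over the field of fractions of $\Zp[\phi][[X_0]]$ its Galois representation is induced from $K$. We map its cohomological lattice into the induced lattice and apply Shapiro's lemma. The element $d$ absorbs the denominators in this comparison. We never need to determine $d$, which is the delicate point in \cite{bstw}.

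The vanishing above $\frp$ is \cite[Prop.~8.1.7]{klz}. The divisibility is the explicit reciprocity law, whose smoothing factor can be taken to be a unit because $p\ge5$. The factor in the norm relation at $q$ is congruent to $\pm|A(\FF_q)|^2$ modulo the maximal ideal, so it is a unit and we have divided by it. The classes are unramified at the remaining places because they are universal norms in the cyclotomic direction.

Finally we fix a modular parametrisation of $A$ and the usual system of Heegner points $P_m$ of conductor $m$ prime to $ND$. If $\xi\colon\Lambda_S\to B$ factors through the ring class group of conductor $m$, then $P_m$ defines a class $P_{m,\xi}\in H^1(C_\xi)$ by Shapiro's lemma. For a split prime $q=\lambda\bar\lambda$ not dividing $mN$, the trace of $P_{mq}$ is
\begin{equation}\label{heegnorm}
(a_q-\Fr_\lambda-\Fr_{\bar\lambda})P_m .
\end{equation}
For a ring class character $\xi$ of conductor exactly $m$ we write $P_\xi:=P_{m,\xi}$.

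\begin{thm}\label{GZ}
There is a constant $C\neq0$, independent of $S$ and $\xi$, with the following property. Let $\xi$ be a ring class character of $\cG_S$ which is unramified at $p$, and put $\eta_S(\xi):=C\prod_{v\in S}\cE_v(\xi)$. Then
\begin{align}
\cL_S'(\xi,1)&=\eta_S(\xi)\,\langle P_\xi,P_{\check\xi}\rangle_{\rm NT},\label{gzc}\\
\partial L_S(\xi)&=\eta_S(\xi)\,P_{\check\xi}^*\,\partial\Theta(\xi)\,P_\xi .\label{gzp}
\end{align}
If $P_\xi\neq0$, then $\xi(\Theta)$ has corank one.
\end{thm}

Formula (\ref{gzc}) is the Gross-Zagier formula in the form \cite[Th.~1.1]{cst}, with heights relative to $K$. The factor $1/m$ in that formula cancels against the Gauss sum, because $\ind_K^\QQ\xi$ has conductor $|D|m^2$ and root number one. Disegni \cite[Th.~A and B]{dis}, generalising Perrin-Riou \cite{pr87}, proves that the Gross-Zagier formula of \cite{yzz} stays true when the normalised complex derivative and the N\'eron-Tate height are replaced by the $p$-adic derivative and the $p$-adic height. The latter is the Bockstein pairing $y^*\partial\Theta(\xi)x$ by \cite[\S11.3]{nek} and Remark \ref{sign}. This gives (\ref{gzp}). The last claim is the extension of Kolyvagin's theorem in \cite{nekes}.

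\section{The proofs}\label{proofs}

\subsection{Tame deformations}\label{tame}

Fix $S$ and a basis of $\Zp(1)$. Let $K_n:=K(\mu_{p^n},(\cO_{K,S}^\times)^{1/p^n})$, and let $U_n$ be the open set of elements of $G_S$ which fix $K_n$ and act as $-1$ on $A[p^n]$. Let $M_0$ be the compositum of all the $K_n$ and the extension with group $\cG_S$. We put
\[
M:=M_0(A[p^\infty]),\qquad J:=\Gal(K_S/M_0),\qquad H:=\Gal(K_S/M).
\]
As $p\ge5$, the group $G_\QQ$ acts on $T$ through all of ${\rm GL}_2(\Zp)$, and ${\rm SL}_2(\Zp)$ is topologically perfect. The extension $M_0/\QQ$ is soluble, so $J/H={\rm SL}_2(\Zp)$. Let $\Sigma\subset J$ be the coset of $H$ which acts as $-1$ on $T$. It lies in every $U_n$, and its image in $\Gal(M/K)$ is central.

We call a place $\lambda\notin S$ \emph{$n$-auxiliary} if it lies above a split prime $q$ and $\Fr_\lambda\in U_n$. Then $S\cup\{\lambda,\bar\lambda\}$ is admissible. The $S$-units are $p^n$-th powers modulo $\lambda$, and the $S$-class number is prime to $p$. So there is a character $\chi_\lambda\colon G_K\to\ZZ/p^n$ which is totally ramified at $\lambda$, unramified elsewhere, and zero on the decomposition groups at $S$. We normalise it by
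\[
\inv_\lambda(\chi_\lambda\cup a)=\pm a(\Fr_\lambda)\qquad\text{for unramified }a\in H^1(K_\lambda,\mu_{p^n}),
\]
with the universal sign which makes Lemma \ref{bock}(i) true. We put $\chi^\pm_\lambda:=\chi_\lambda\pm\chi_\lambda^c$. Then $\chi^+_\lambda$ factors through $\Gal(K(\mu_q)/K)$, and $\chi^-_\lambda$ factors through the ring class group of conductor $q$.

Let $\xi\colon\Lambda_S\to B$ be as in \S\ref{selmer} and let $\chi$ be one of these characters. The character $\xi\cdot(1+Z\chi)$ takes values in $(B/p^n)[Z]/(Z^2)$, and sends $\Theta$ to $\xi(\Theta)+Z\Theta_\chi$, say. For $x\in H^1(C_\xi)$ and $y\in H^1(C_{\check\xi})$ we put
\[
\beta_\chi(x,y):=y^*\Theta_\chi x\in B/p^n .
\]
This is the pairing of $y$ with the obstruction to lifting $x$ to the deformation. In this form the definition also applies if, at one place above $p$, we drop the local condition on $x$ and require $y$ to be locally trivial. In either situation we call $(x,y)$ a \emph{dual pair}.

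\begin{lem}\label{bock}
For each dual pair $(x,y)$ there is a continuous function $\sigma\mapsto b_\sigma(x,y)$ from $U_1$ to $B$ such that
\begin{itemize}
\item[(i)] $\beta_{\chi_\lambda}(x,y)\equiv b_{\Fr_\lambda}(x,y)\pmod{p^n}$ for every $n$-auxiliary $\lambda$;
\item[(ii)] for $\sigma\in\Sigma$ and $g,h\in H$ one has
\[
b_{[g,h]\sigma}(x,y)-b_\sigma(x,y)=\omega_{g,h}(x,y):=\langle x(h),y(g)\rangle-\langle x(g),y(h)\rangle .
\]
\end{itemize}
\end{lem}

\begin{proof}
Represent $x$ and $y$ by cocycles on $G_S$. The local conditions are orthogonal, so the class of $x\cup y$ in $H^2(G_S,B(1))$ is locally trivial at $S$. The $S$-class number is prime to $p$, so this class is zero. Write $x\cup y=dw$ for a continuous cochain $w$. For $\sigma\in U_1$ the operator $\sigma-1$ is invertible on $T_{\check\xi}$, and we define
\[
b_\sigma(x,y):=w(\sigma)+\langle x(\sigma),\sigma(\sigma-1)^{-1}y(\sigma)\rangle .
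\]

Let $\chi=\chi_\lambda$. Locally at $\lambda$ we have $y=dy_\lambda$ with $y_\lambda=(\Fr_\lambda-1)^{-1}y(\Fr_\lambda)$. So $w+x\cup y_\lambda$ is an unramified cocycle, and its value at $\Fr_\lambda$ is $b_{\Fr_\lambda}(x,y)$. Since $\chi$ vanishes on the decomposition groups at $S$, the obstruction to lifting $x$ is represented, up to sign, by the global cocycle $\chi\cup x$ with zero local components at $S$. Its cup product with $y$ is a compactly supported $3$-cocycle. The global component is $\chi\cup x\cup y=-d(\chi\cup w)$, the component at $\lambda$ is given by $\chi\cup x\cup y_\lambda$, and the components at $S$ are zero. The cochain $\chi\cup w$ also vanishes at $S$. The trace of the cup product is therefore $\inv_\lambda(\chi\cup(w+x\cup y_\lambda))$, up to a universal sign. This proves (i).

The equation $dw=x\cup y$ reads $w(gh)=w(g)+gw(h)-\langle x(g),gy(h)\rangle$. The restrictions of $x$ and $y$ to $H$ are homomorphisms, so they vanish at $\gamma=[g,h]$. Hence $b_{\gamma\sigma}(x,y)-b_\sigma(x,y)=w(\gamma)$. From $gh=\gamma hg$ we get $w(\gamma)=w(gh)-w(hg)=\omega_{g,h}(x,y)$.
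\end{proof}

By (i) and the Chebotarev theorem, $b_\sigma$ is bilinear and independent of all choices when $\sigma\in\Sigma$. Conjugation by $c$ turns a dual pair $(x,y)$ for $\xi$ into a dual pair $(x^c,y^c)$ for $\xi^c$. By transport of structure, (i) holds for $\chi^\pm_\lambda$ with $b_\sigma$ replaced by
\[
b^\pm_\sigma(x,y):=b_\sigma(x,y)\pm b_\sigma(x^c,y^c).
\]

Suppose that $B$ is a domain, with field of fractions $E$. The group $G_S$ acts on the space of $J$-equivariant homomorphisms $H\to T\otimes E$. Restriction embeds $H^1(G_S,T_\xi)\otimes E$ in the $\xi$-eigenspace. Indeed $H^1(\Gal(M/K),T_\xi)=0$, because a central element acts as $-1$. We use this embedding to compare classes for different characters.

\begin{lem}\label{span}
Let $\cX$ and $\cY$ be $E$-spaces spanned by finitely many classes $x_i$ and $y_j$ such that every $(x_i,y_j)$ is a dual pair for $\xi$.
\begin{itemize}
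\item[(i)] The $E$-span of the forms $b_\sigma$, $\sigma\in\Sigma$, contains the restriction to $\cX\times\cY$ of every symmetric bilinear form on $\cX+\cY$.
\item[(ii)] If $\xi^c\neq\xi$ and $\xi^c\neq\check\xi$, the same holds for the forms $b^+_\sigma$, and for the forms $b^-_\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cV$ be any finite-dimensional space of $J$-equivariant homomorphisms $H\to T\otimes E$. We claim that
\begin{equation}\label{sym}
\text{the forms }\omega_{g,h}\text{ span the space of symmetric bilinear forms on }\cV .
\end{equation}
Evaluation gives a map $H\to\cV^*\otimes T$. The span of its image is stable under $J$, which acts absolutely irreducibly on $T\otimes E$. So the span is $\cV'\otimes T$ for a subspace $\cV'\subseteq\cV^*$. No non-zero element of $\cV$ vanishes on $H$, so $\cV'=\cV^*$. Now $\omega_{g,h}$ is bilinear in the images of $g$ and $h$. Replace these by $\mu\otimes e_1$ and $\nu\otimes e_2$, where $e_1,e_2$ is a basis of $T$. The result is a non-zero multiple of $\mu(x)\nu(y)+\nu(x)\mu(y)$. As $2\neq0$ in $E$, this proves (\ref{sym}).

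Claim (i) follows from (\ref{sym}) and Lemma \ref{bock}(ii). In case (ii) the spaces $\cX+\cY$ and $\cX^c+\cY^c$ belong to disjoint sets of eigencharacters, so their sum is direct. We apply (\ref{sym}) to this sum, extending a given form on $\cX+\cY$ by zero.
\end{proof}

The next lemma will show that a $p$-adic height which vanishes becomes non-zero in a suitable family of ring class twists.

\begin{lem}\label{dual}
Let $\psi\neq1$ be an $\cO$-valued ring class character of $\cG_S$. Let $B=\cO[\epsilon]/(\epsilon^2)$ and $\xi=\psi\cdot(1+\epsilon\ell)$. Suppose that $x\in H^1(C_\xi)$ is non-zero modulo $\epsilon$. Then there are $y\in H^1(C_{\check\xi})$, non-zero modulo $\epsilon$, and $\sigma\in\Sigma$ such that $b^-_\sigma(x,y)\neq0$.
\end{lem}

\begin{proof}
The automorphism $\epsilon\mapsto-\epsilon$ carries $\xi^c$ to $\check\xi$. Let $y$ be the image of $x^c$ under it. On $H$ write $x=x_0+\epsilon x_1$ and $y=y_0+\epsilon y_1$. Then $x^c=y_0-\epsilon y_1$ and $y^c=x_0-\epsilon x_1$.

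For $g\in G_S$ we have $gx_0=\psi(g)x_0$ and $gx_1=\psi(g)(x_1+\ell(g)x_0)$. Since $x_0\neq0$, the homomorphisms $x_0,x_1$ are linearly independent. So are $y_0,y_1$, and these lie in the generalised eigenspace of $\check\psi\neq\psi$. Thus all four are independent. For a symmetric form $\omega$ on their span, extended $\epsilon$-linearly,
\[
\omega(x,y)-\omega(x^c,y^c)=2\epsilon\bigl(\omega(x_1,y_0)+\omega(x_0,y_1)\bigr).
\]
By (\ref{sym}) this is non-zero for some $\omega=\omega_{g,h}$. By Lemma \ref{bock}(ii), the function $b^-_\sigma(x,y)$ is then not constant on $\Sigma$.
\end{proof}

We now pass to a limit. Given $\sigma_1,\dots,\sigma_e\in\Sigma$, choose for each $n$ places $\lambda_{1,n},\dots,\lambda_{e,n}$ which are $n$-auxiliary and lie above distinct primes, with Frobenius elements tending to $\sigma_1,\dots,\sigma_e$. Let $S_n$ be obtained from $S$ by adding these places and their conjugates. Put
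\[
R:=\Lambda_S[[X_1,\dots,X_e,Y_1,\dots,Y_e]],
\]
and let $I_n$ be the ideal generated by $(1+X_i)^{p^n}-1$ and $(1+Y_i)^{p^n}-1$ for $i\geq1$. We map $\Lambda_{S_n}$ to $R/I_n$ by
\[
g\longmapsto g\prod_{i=1}^e(1+X_i)^{\chi^-_{\lambda_{i,n}}(g)}(1+Y_i)^{\chi^+_{\lambda_{i,n}}(g)} .
\]
The ring $R$ is compact and the ideals $I_n$ tend to zero. After passing to a subsequence, lifts of the images of $\Theta_{S_n}$ and $L_{S_n}$ therefore converge. We call the limits $\Theta_\infty$ and $L_\infty$, and put $f_\infty:=\det\Theta_\infty$. They have the following properties.
\begin{itemize}
\item[(P1)] Setting $X_i=Y_i=0$ for all $i\geq1$ sends $\Theta_\infty$ to $\Theta_S$ and $L_\infty$ to $16^eL_S$.
\item[(P2)] Let $\Theta^-_i$ and $\Theta^+_i$ be the coefficients of the monomials $X_i$ and $Y_i$ in $\Theta_\infty$, for $i\ge1$. Then $y^*\xi(\Theta_i^\pm)x=b^\pm_{\sigma_i}(x,y)$ for all $\xi$, all $x\in H^1(C_\xi)$ and all $y\in H^1(C_{\check\xi})$.
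\end{itemize}
Property (P2) is Lemma \ref{bock}(i). Property (P1) follows from (\ref{norm}), because for $\lambda=\lambda_{i,n}$ above $q$ we have
\begin{equation}\label{limits}
q\to1,\qquad a_q\to-2,\qquad\Fr_\lambda,\Fr_{\bar\lambda}\to1\text{ in }\cG_S,\qquad\cE_\lambda,\cE_{\bar\lambda}\to-4 .
\end{equation}

\subsection{A criterion for divisibility}

The Euler system will only give information about zeros on cyclotomic lines through characters of finite order. The following lemma converts this into a divisibility. We order monomials in $Z_1,\dots,Z_m$ lexicographically, comparing the exponents of $Z_m$ first, then those of $Z_{m-1}$, and so on. Let $\varpi$ be a uniformiser of $\cO$.

\begin{lem}\label{density}
Let $f,L\in R_0:=\cO[[Z_1,\dots,Z_m,Y]]$. Assume that
\begin{itemize}
\item[(a)] $f$ is irreducible and non-zero modulo $\varpi$;
\item[(b)] the coefficient $f_a(Y)$ of the smallest monomial $Z^a$ occurring in $f$ modulo $\varpi$ satisfies $f_a(0)=0$;
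\item[(c)] if $z=(\zeta_1-1,\dots,\zeta_m-1)$ with $\zeta_j\in\mu_{p^\infty}$ and $f(z,Y)\neq0$, then every zero of $f(z,Y)$ in the open unit disc is a zero of $L(z,Y)$.
\end{itemize}
Then $f$ divides $L$.
\end{lem}

\begin{proof}
Choose an integer $b>a_1+\dots+a_m$ and put
\[
V_1:=Z_1,\qquad V_j:=Z_j/Z_{j-1}^b\quad(2\le j\le m),\qquad V_{m+1}:=\varpi/Z_m^b .
\]
Each $Z_j$ is a monomial in $V_1,\dots,V_j$. The ring
\[
R':=\cO[[V_1,\dots,V_{m+1}]]/(\varpi-Z_m^bV_{m+1})
\]
is regular local, with parameters $V_1,\dots,V_{m+1}$. Let $R''$ be the subring $R_0[V_1,\dots,V_{m+1}]$ of $R_0[1/Z_1\cdots Z_m]$. Its completion at $(V_1,\dots,V_{m+1},Y)$ has embedding dimension at most $m+2$ and maps onto $R'[[Y]]$, which has dimension $m+2$. So this completion is $R'[[Y]]$, which is therefore flat over $R''$.

By the choice of $b$, the element $\varpi$ and all monomials larger than $Z^a$ lie in $Z^a\mathfrak m_{R'}$. Hence $f=Z^af'$ in $R'[[Y]]$, with $f'\equiv f_a(Y)$ modulo $\mathfrak m_{R'}$. By (b) and Weierstrass preparation, $R'[[Y]]/(f')$ is free of finite positive rank over $R'$. Let $\varrho\in R'$ be the determinant of multiplication by $L$ on this module.

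Let $\zeta_j$ have order $p^{n_j}$, where $n_m$ and all the differences $n_j-n_{j+1}$ are large. Then $z$ defines a continuous homomorphism $R'\to\cO[\zeta_1]$, and all the ratios of valuations $v(V_{j+1})/v(V_j)$ can be made as large as we like. The image of $\varrho$ is the product of the values of $L(z,Y)$ at the zeros of $f(z,Y)$, so it vanishes by (c). On the other hand, a non-zero element of $R'$ is a series in the $V_j$ with Teichm\"uller coefficients. When the ratios are large enough, its lexicographically smallest term has strictly smaller valuation than all the others, and its image is not zero. Hence $\varrho=0$.

It follows that $L$ and $f'$ have a common prime factor $\pi$ in the factorial ring $R'[[Y]]$. As $f'$ is non-zero modulo $\mathfrak m_{R'}$, the prime $\pi$ divides no $Z_j$. By flatness $(\pi)\cap R''$ has height at most one. The rings $R''$ and $R_0$ agree after inverting the $Z_j$, so $(\pi)\cap R_0$ also has height at most one. This prime contains $f$, so it equals $(f)$, and it contains $L$.
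\end{proof}

\subsection{The proof of Theorem \ref{mc}}

By the \emph{cyclotomic line} through a character we mean the set of its twists by the continuous $\overline\QQ_p$-valued characters of $\Gal(K_{\rm cyc}/K)$.

\begin{prop}\label{zeros}
Suppose that $f_S$ does not vanish identically on a cyclotomic line. Then each zero of $f_S$ on that line is a zero of $L_S$.
\end{prop}

\begin{proof}
The line lies on some component $\Lambda_\phi$. Let $z$ and $d$ be as in Theorem \ref{BF}. We first show that every $\xi\colon\Lambda_\phi\to\cO$ with $\xi(dX_0L_S)\neq0$ satisfies $\xi(f_S)\neq0$.

We have $\xi^c\neq\xi$ because $\xi(X_0)\neq0$, and $\xi^c\neq\check\xi$ because $\xi(L_S)\neq0$. The specialisation $x$ of $z$ satisfies the local condition at $\frp$ and has non-zero image in $H^1(K_{\bar\frp},T^-_\xi)\cong\cO$. Suppose that $\xi(f_S)=0$. By duality there is a non-zero $y\in H^1(C_{\check\xi})$. The sum of the local pairings of $x$ and $y$ is zero, and only $\bar\frp$ can contribute. Since $H^1(K_{\bar\frp},T^+_{\check\xi})$ is the $\cO$-dual of $H^1(K_{\bar\frp},T^-_\xi)$, the class $y$ is locally trivial at $\bar\frp$. So $(x,y)$ is a dual pair of non-torsion classes.

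By Theorem \ref{BF}(ii), for almost all $n$-auxiliary $\lambda$ the class $x$ lifts to the deformation along $\chi^+_\lambda$, with its local condition at $\frp$. Hence $\beta_{\chi^+_\lambda}(x,y)=0$. By Lemma \ref{bock}(i) and the Chebotarev theorem, $b^+_\sigma(x,y)=0$ for all $\sigma\in\Sigma$. But two non-zero vectors pair non-trivially under some symmetric form, so this contradicts Lemma \ref{span}(ii).

A zero of $f_S$ on the given line is a zero of some prime factor $\pi$ of $f_S$ in $\Lambda_\phi$. The domain $(\Lambda_\phi/\pi)[1/p]$ is a Jacobson ring whose residue fields at maximal ideals are finite over $\Qp$. By what we have shown, $\pi$ therefore divides $dX_0L_S$. If $\pi$ divided $dX_0$, it would be a unit multiple of a series in $X_0$ alone, and would vanish on the whole line. So $\pi$ divides $L_S$.
\end{proof}

We now make the construction of \S\ref{tame}, with $\sigma_1,\dots,\sigma_e$ chosen to satisfy two conditions. Each can be met by finitely many elements and is preserved when more are added.
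\begin{itemize}
\item[(C1)] For the trivial character with $B=\FF_p$, the span of the $b_{\sigma_i}$ contains all symmetric forms on $\Sel^{(p)}(A_K)$. This is possible by Lemma \ref{span}(i).
\item[(C2)] For the projection $\xi\colon\Lambda_S\to B=\FF_p[[X_0,Y_0]]$, the $E$-span of the $b^-_{\sigma_i}$ contains a perfect pairing between $\cX=H^1(C_\xi)\otimes E$ and $\cY=H^1(C_{\check\xi})\otimes E$. This is possible by Lemma \ref{span}(ii): the two spaces have the same dimension by duality, and $\cX\cap\cY=0$ because $\xi\neq\check\xi$.
\end{itemize}

Fix a character $\phi$ of $\Delta$ and let $R_\phi$ be the corresponding quotient of $R$. We check the hypotheses of Lemma \ref{density} for the images of $f_\infty$ and $L_\infty$ in $R_\phi$, with
\[
(Z_1,\dots,Z_m)=(X_0,X_1,\dots,X_e,Y_1,\dots,Y_e),\qquad Y=Y_0 .
\]
The reduction $\bar f$ of $f_\infty$ modulo $\varpi$ is a power series over $\FF_p$ which does not depend on $\phi$.

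(a) By Theorem \ref{cyc}(ii) we have $s\geq1$. By (P2), the series $\bar f|_{X_0=Y_0=0}$ has no terms of degree less than $s$, and its part of degree $s$ is
\[
\det\Bigl(\sum_{i=1}^eX_ib^-_{\sigma_i}+Y_ib^+_{\sigma_i}\Bigr).
\]
We have $b^+_\sigma+b^-_\sigma=2b_\sigma$. So by (C1) this form restricts on a linear subspace to the determinant of the generic symmetric $s\times s$ matrix, which is irreducible. Hence the form itself is irreducible. A factorisation of $f_\infty$ into two non-units of $R_\phi$ would factor it into two forms of positive degree. So $f_\infty$ is irreducible in $R_\phi$.

(b) Let $\bar f^-$ be obtained from $\bar f$ by setting $Y_1=\dots=Y_e=0$, and view it as a series in $X_1,\dots,X_e$ over the field $E$ of (C2). By (P2), its part of degree $\dim\cX$ is a non-zero multiple of $\det(\sum_iX_ib^-_{\sigma_i})$. So $\bar f^-\neq0$ by (C2). The smallest monomial of $\bar f$ is therefore the smallest monomial of $\bar f^-$. Every character of $R/I_n$ of finite order which is trivial on $\Delta$ and kills $Y_0,\dots,Y_e$ is a ring class character. By Theorem \ref{cyc}(ii) and passage to the limit, $\bar f^-$ is divisible by $Y_0$. This gives (b).

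(c) Fix $z$. For large $n$, the points $(z,Y_0)$ form a cyclotomic line of characters of $\cG_{S_n}$. On it $f_{S_n}$ and $L_{S_n}$ converge to $f_\infty(z,Y_0)$ and $L_\infty(z,Y_0)$, uniformly on discs of radius less than one. If $f_\infty(z,Y_0)\neq0$, then by continuity of roots each of its zeros is a limit of zeros of the $f_{S_n}$. For large $n$ these are zeros of $L_{S_n}$ by Proposition \ref{zeros}. So the limit is a zero of $L_\infty(z,Y_0)$.

Thus $f_\infty$ divides $L_\infty$ in every $R_\phi$, and so $L_\infty=u_\infty f_\infty$ with $u_\infty\in R[1/p]$. The module $R/pR$ is a successive extension of copies of $\FF_p[[X_0,\dots,X_e,Y_0,\dots,Y_e]]$, and $\bar f\neq0$. Hence $f_\infty$ is not a zero divisor modulo $p$, which forces $u_\infty\in R$. By (P1), the compact set
\[
\mathcal U_S:=\{u\in\Lambda_S: L_S=uf_S\}
\]
is not empty. By Theorem \ref{cyc}(i), each of its elements maps to a unit of $\Zp[[\Gal(K_{\rm cyc}/K)]]$, and is therefore a unit of the local ring $\Lambda_S$. This proves Theorem \ref{mc}. \qed

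\medskip

By (\ref{norm}) the sets $\mathcal U_S$ form an inverse system, whose limit is not empty by compactness. We may thus fix elements $u_S\in\mathcal U_S$ such that, for $S\subseteq S'$,
\begin{equation}\label{unorm}
u_{S'}\longmapsto u_S\prod_{v\in S'\setminus S}\cE_v .
\end{equation}

\subsection{The proof of Theorem \ref{main}}

At a ring class character both sides of the equation in Theorem \ref{mc} vanish. The next result determines the value of $u_S$ there.

\begin{prop}\label{heeg}
For every ring class character $\psi$ of $\cG_S$ which is unramified at $p$, the $s\times s$ matrix
\[
\mathcal D_S(\psi):=\eta_S(\psi)\,P_\psi P_{\check\psi}^*-\psi(u_S)\adj\psi(\Theta)
\]
is zero.
\end{prop}

\begin{proof}
We proceed in four steps, each of which applies to all admissible $S$.

\emph{Step 1: two direct cases.} The corank of $\psi(\Theta)$ is at least one. If it is greater than one, then $\adj\psi(\Theta)=0$, and $P_\psi=0$ by Theorem \ref{GZ}. So $\mathcal D_S(\psi)=0$.

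If the corank is one, the matrices killed on both sides by $\psi(\Theta)$ form the line spanned by $\adj\psi(\Theta)$. So $\mathcal D_S(\psi)=\mu\adj\psi(\Theta)$ for a scalar $\mu$. Multiply by $\partial\Theta(\psi)$ and take the trace. Using (\ref{gzp}), the equation $L_S=u_Sf_S$ and the vanishing of $\psi(f_S)$, we find
\[
\mu\,\partial f_S(\psi)=\partial L_S(\psi)-\psi(u_S)\,\partial f_S(\psi)=0 .
\]
So in all cases
\begin{equation}\label{product}
\partial f_S(\psi)\cdot\mathcal D_S(\psi)=0 .
\end{equation}

\emph{Step 2: interpolation.} Let $\cO=\Zp[\psi]$ and let $m$ be the conductor of $\psi$. Take any $\sigma\in\Sigma$ and make the construction of \S\ref{tame} with $e=1$ and $\sigma_1=\sigma$. Write $\lambda_n$ for the auxiliary place, $q_n$ for the prime below it, and $X$ for $X_1$. The character $\xi_n:=\psi\cdot(1+X)^{\chi^-_{\lambda_n}}$ takes values in the reduced ring $\cO[X]/((1+X)^{p^n}-1)$, and factors through the ring class group of conductor $mq_n$. Put
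\[
\mathcal D_n:=\eta_S(\psi)\,P_{mq_n,\xi_n}P^*_{mq_n,\check\xi_n}-\xi_n(u_{S_n})\adj\xi_n(\Theta),\qquad h_n:=\partial f_{S_n}(\xi_n).
\]
Apart from the constant $\eta_S(\psi)$, all terms are integral. So along a subsequence $\mathcal D_n$ and $h_n$ converge to a matrix $\mathcal D_\infty(X)$ of power series and a power series $h_\infty(X)$.

At $X=\zeta-1$ with $\zeta\neq1$ and $\zeta^{p^n}=1$, the character $\xi_n$ becomes a ring class character $\psi'\neq1$ of conductor $mq_n$. It agrees with $\psi$ on the decomposition groups at $S$, and it is ramified at $\lambda_n$ and $\bar\lambda_n$. So $\eta_{S_n}(\psi')=\eta_S(\psi)$, and
\begin{equation}\label{special}
\mathcal D_n(\zeta-1)=\mathcal D_{S_n}(\psi'),\qquad h_n(\zeta-1)=\partial f_{S_n}(\psi').
\end{equation}
At $X=0$ we use (\ref{heegnorm}), (\ref{unorm}) and (\ref{limits}). The two Heegner classes tend to $-4P_\psi$ and $-4P_{\check\psi}$, and $\psi(u_{S_n})$ tends to $16\,\psi(u_S)$. Hence
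\begin{equation}\label{origin}
\mathcal D_\infty(0)=16\,\mathcal D_S(\psi).
\end{equation}

\emph{Step 3: the case $\psi\neq1$.} By Step 1 we may assume that $\psi(\Theta)$ has corank one and that $\partial f_S(\psi)=0$. Let $\xi=\psi\cdot(1+\epsilon\ell)$, and let $E$ be the field of fractions of $\cO$. Over $E[\epsilon]/(\epsilon^2)$ the matrix $\xi(\Theta)$ is equivalent to ${\rm diag}(1,\dots,1,0)$. So there is a class $x\in H^1(C_\xi)$ which is non-zero modulo $\epsilon$. Choose $y$ and $\sigma$ as in Lemma \ref{dual}. Then $\adj\xi(\Theta)=\nu\,xy^*$ for a unit $\nu$ of $E[\epsilon]/(\epsilon^2)$.

Carry out Step 2 with this $\sigma$. If we apply $\xi$ to $f_\infty$ and set $Y_1=0$, we obtain $\epsilon h_\infty(X)$, by Theorem \ref{cyc}(ii). By (P2), the coefficient of $X$ in this series is
\[
\tr\bigl(\adj\xi(\Theta)\cdot\xi(\Theta^-_1)\bigr)=\nu\,b^-_\sigma(x,y)\neq0 .
\]
So $h_\infty\neq0$. By (\ref{product}) and (\ref{special}) we have $Xh_n\mathcal D_n=0$ for all $n$, and hence $Xh_\infty\mathcal D_\infty=0$. Therefore $\mathcal D_\infty=0$, and $\mathcal D_S(\psi)=0$ by (\ref{origin}).

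\emph{Step 4: the case $\psi=1$.} Carry out Step 2 with any $\sigma$. By Step 3 and (\ref{special}) we have $X\mathcal D_n=0$ for all $n$. So again $\mathcal D_\infty=0$, and (\ref{origin}) completes the proof.
\end{proof}

Now let $F$ satisfy (H4), choose an admissible set $S\supseteq S_r$, and let $\psi\in\widehat G$.

Suppose that $\rho_\psi=0$. By Theorem \ref{mc}, we have $L(A,\check\psi,1)\neq0$ if and only if $r_\psi=0$. In that case $\psi$ does not occur in $\CC\otimes A(F)$, and $\cL_S(\psi,1)=\psi(u_S)\Reg_\psi$.

Suppose that $\rho_\psi=1$. By (\ref{gzc}) and the positivity of the height, $\psi$ is minimal if and only if $P_\psi\neq0$. This implies $r_\psi=1$ by Theorem \ref{GZ}. Conversely, if $r_\psi=1$, then $\adj\psi(\Theta)\neq0$, and so $P_\psi\neq0$ by Proposition \ref{heeg}. In that case $\psi$ occurs once in $\CC\otimes A(F)$. Proposition \ref{heeg} and (\ref{gzc}) then give
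\[
\psi(u_S)\Reg_\psi=\eta_S(\psi)\,P_{\check\psi}^*H_\psi P_\psi=\eta_S(\psi)\langle P_\psi,P_{\check\psi}\rangle_{\rm NT}=\cL_S'(\psi,1).
\]

This proves (i), and shows that the leading term of $\cL_S(\psi,s)$ is $\psi(u_S)\Reg_\psi$ for every minimal $\psi$. For $v\in S\setminus S_r$ the element $\sum_\psi\cE_v(\psi)e_\psi$ lies in $\Zp[G]$. Its augmentation is a unit, because $A(K_v)[p]=0$ if $v\nmid p$ and because $\alpha\not\equiv1\pmod p$ if $v\mid p$. So it is a unit of $\Zp[G]$. Dividing the image of $u_S$ by these units gives the element $u$ of (ii).

If all characters are minimal, then by (i) the rank of $A(F)$ equals the corank of $\Sel_p(A_F)$. So $\Sha_p(A_F)$ is finite, and (ii) is the containment (\ref{etnc}). The claim for $F/k$ follows from the compatibility of the conjecture with restriction to subgroups \cite[Prop.~4.1]{bf}. \qed

\section{Examples}\label{examples}

\subsection{The proof of Corollary \ref{families}}

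Here $s=1$, so $\Theta=(f)$. Fix an admissible $S$. A generator $x$ of $\Sel^{(p)}(A_K)$ satisfies $x^c=\pm x$, so $b^+_\sigma(x,x)=2b_\sigma(x,x)$. By Lemmas \ref{span}(i) and \ref{bock}(i), there are infinitely many $n$-auxiliary places $\lambda$ with $\beta_{\chi_\lambda^+}(x,x)\neq0$ in $\FF_p$. If $a=0$ let $k=K$. Otherwise let $k$ be the field cut out by $\chi^-_{\lambda'}$ for a fixed $a$-auxiliary place $\lambda'$, and take $\lambda\neq\lambda',\bar\lambda'$.

Consider the compositum of $k$ with the fields cut out by $\chi^-_\lambda$ and $\chi^+_\lambda$. Its group over $K$ is $\Gal(k/K)\times\ZZ/p^n\times\ZZ/p^n$. Let $1+Y$ be the standard generator of the last factor. Every character which kills $Y$ is a ring class character. So by Theorem \ref{cyc}(ii) the image of $f$ in the group ring is $Yf_1$ for some $f_1$. By the choice of $\lambda$, the element $f_1$ is a unit.

The character $\chi:=\chi^-_\lambda+p^t\chi^+_\lambda$ has order $p^n$ and is totally ramified at $\lambda$. Let $F$ be the compositum of $k$ with the field it cuts out, and let $\gamma\in G'$ satisfy $\chi(\gamma)=1$. Then $F$ satisfies (H4), and $1+Y$ maps to $\gamma^{p^t}$. So the Selmer complex over $F$ is given by multiplication by a unit multiple of $\gamma^{p^t}-1$ on $\Zp[\Gal(F/K)]$.

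Thus $r_\psi=1$ if $\psi(\gamma^{p^t})=1$, and $r_\psi=0$ otherwise. The first case occurs exactly for the ring class characters. By Theorem \ref{main}(i) all characters of $\Gal(F/K)$ are minimal, and $\Sha_p(A_L)$ is finite for $K\subseteq L\subseteq F$. Claim (ii) follows by induction of characters from $G'$ to $\Gal(F/K)$.

The module $A(F)\otimes\Zp$ is the kernel of $\gamma^{p^t}-1$, which is isomorphic to $\Zp[G'/H_t]^{p^a}$. The cokernel of $\gamma^{p^t}-1$ on $\Zp[\Gal(L/K)]$ is $\Sel_p(A_L)^\vee$ and is torsion-free, so $\Sha_p(A_L)=0$. This proves (i). Claim (iii) follows from Theorem \ref{main}(iii) and \cite[Th.~2.9]{bm}. \qed

\subsection{The curve 37a1}

Let $A$ be the curve $y^2+y=x^3-x$, let $K=\QQ(\sqrt{-7})$ and let $p=11$. The primes $11$ and $37$ split in $K$, we have $a_{11}=-5$, and the representation on $A[11]$ is surjective. At $37$ the Tamagawa number is $1$ and the reduction has $38$ non-singular points. So (H1)--(H3) hold.

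The Heegner point over $K$ generates $A(\QQ)$ \cite{zagier}. It is therefore not divisible by $11$ in $A(K)$, and $\Sel^{(11)}(A_K)$ has order $11$ by Kolyvagin's theorem \cite{gross}. So for all $n\ge1$ and $0\leq t\leq n$ there are infinitely many cyclic extensions $F/K$ of degree $11^n$ with $A(F)\otimes\ZZ_{11}\cong\ZZ_{11}[G/H_t]$ for which the congruences (\ref{bmcrit}) hold.

\end{document}
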